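\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{label=\rm(\roman*),leftmargin=2.5em}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand{\MC}[1]{\textup{(MC$_{#1}$)}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A short proof of the Ball--Preiss theorem\\ on monotonically controlled integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ball and Preiss proved that the $\alpha$-monotonically controlled integral
misses some Lebesgue integrable functions when $\alpha<1$, is the
Denjoy-Perron integral when $1\le\alpha\le2$, and from then on grows strictly
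and leaves the Denjoy-Khintchine class. We give a simpler proof of the whole
theorem. For $\alpha=2$ we obtain Perron's major and minor functions by adding
jumps to the control function, with no use of category, differentiation almost
everywhere or generalized absolute continuity. All the counterexamples come
from the series $\sum_k(\pm\frac12)^k\omega_k/k$, where $\omega_k$ are the
binary digits on one thin Cantor set.
\end{abstract}

\section{Introduction}

Bendov\'a and Mal\'y \cite{BM} described the Denjoy-Perron integral by a single
limit, in which the error of linear approximation is compared with the increment
of a monotone function. Following a suggestion of Mal\'y, Ball and Preiss
\cite{BP} studied what happens when this increment is taken over an interval
$\alpha$ times as long.

\begin{dfn}
Let $\alpha>0$ and let $F,f$ be real functions on an open interval $I$. Put
\[R(x,y):=F(y)-F(x)-f(x)(y-x).\]
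We call $F$ an \emph{indefinite \MC{\alpha} integral} of $f$ on $I$ if some
strictly increasing $\varphi:I\to\R$, an \emph{$\alpha$-control function},
satisfies
\[
\lim_{y\to x}\frac{R(x,y)}{\varphi(x+\alpha(y-x))-\varphi(x)}=0
\quad\text{for every $x\in I$.}
\]
\end{dfn}

The integral of \cite{BM} is the case $\alpha=1$. For this and the other
non-absolute integrals, \emph{integrable} will mean having an indefinite
integral. Our purpose is to reprove the main result of \cite{BP}.

\begin{thm}[Ball and Preiss]\label{main}
The following statements hold on every open interval $I\subset\R$.
\begin{enumerate}
\item\label{main.1}
Some Lebesgue integrable function is \MC{\alpha} integrable for no $\alpha\in(0,1)$.
\item\label{main.2}
If $1\le\alpha\le2$, the \MC{\alpha} and Denjoy-Perron integrals are the same.
\item\label{main.3}
For each $\alpha\ge2$, some function is \MC{\beta} integrable for all
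$\beta>\alpha$ without being \MC{\alpha} integrable.
\item\label{main.4}
Some function is \MC{\alpha} integrable for all $\alpha>2$ without being
Denjoy-Khintchine integrable.
\end{enumerate}
\end{thm}

Statement \ref{main.2} is Theorem~\ref{DP} below, \ref{main.1} is
Theorem~\ref{Leb}, and both \ref{main.3} and \ref{main.4} are contained in
Theorem~\ref{DK}. Section~\ref{basic} prepares for them by restating the
definition in terms of measures and proving uniqueness of the integral.

There are two simplifications. The proof of \ref{main.2} in \cite{BP} passes
through Denjoy's theory: it uses differentiability almost everywhere, a
category argument, and extension lemmas for the Denjoy integral. We work with
Perron's definition alone and write down the major and minor functions.
For the other three statements, \cite{BP} has three constructions: a sum of
spikes near the rationals, a sum of bumps in the gaps of the ternary Cantor
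set, and a sum of plateaux over a Cantor set with base~$5$. We use one Cantor
set, whose gaps take up a proportion tending to $1$ of the intervals from which
they are removed. An interval that overshoots a small gap by a fixed factor
then contains the whole adjacent piece of the set, and this replaces the finer
estimates of the Cantor function. On this set we take
$\sum_k s^k2^{-k}\omega_k/k$. The sign $s=1$ gives \ref{main.1}, and $s=-1$
gives \ref{main.3} and \ref{main.4} together. Two refinements proved in
\cite{BP}, which are not part of Theorem~\ref{main}, are recovered at the end.

Several ingredients are taken from earlier work, although we prove all of them.
From \cite{BP} come the midpoint estimate behind \eqref{between}, control by the
Cantor function, flat pieces at the ends of gaps, harmonic weights, and the
category arguments that rule out integrability. Proposition~\ref{easy} is due
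to Bendov\'a and Mal\'y, and its proof follows \cite{BP}. Disposing of an
exceptional point by a jump of the control function appears in \cite{BM}, and
building major functions from the tail of a series over contiguous intervals is
a classical device; compare \cite[Chapter~VIII, \S3]{Saks}. Our uniqueness proof
selects doubling scales, as do the proofs in \cite{BP} and, for packing
integrals, in \cite{KM,K}. The later papers \cite{K,MK} relate the \MC{\alpha}
scale to further integrals of Henstock-Kurzweil type. We know of no other proof
of the whole of Theorem~\ref{main}.

Apart from basic measure theory and Baire's theorem, we assume only the
standard properties listed in Fact~\ref{facts}. \emph{Increasing} is meant in
the weak sense, $\lambda$ is Lebesgue measure, and $[x,z]$ is the closed
interval with end-points $x$ and $z$ \emph{in either order}. A \emph{gap} of a
compact set $E\subset\R$ is a bounded component of $\R\setminus E$.

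\section{Elementary properties of \MC{\alpha} integrals}\label{basic}

Let $\mu$ be a locally finite Borel measure on $I$. Continuity of $\mu$ from
above shows that $\mu[x,z]$ is an upper semicontinuous function of $(x,z)$.
We denote by $\varphi_\mu$ the function, unique up to a constant, with
$\varphi_\mu(z)-\varphi_\mu(x)=\mu[x,z)+\mu(x,z]$ for $x<z$. Thus
\begin{equation}\label{phimu}
\mu[x,z]\le|\varphi_\mu(z)-\varphi_\mu(x)|\le2\mu[x,z]\quad\text{for $x\ne z$.}
\end{equation}

\begin{lem}\label{measure}
$F$ is an indefinite \MC{\alpha} integral of $f$ on $I$ if and only if there is a
locally finite Borel measure $\mu\ge\lambda$ on $I$, called an
\emph{$\alpha$-control measure}, such that for every $x\in I$,
\[R(x,y)=o\bigl(\mu[x,x+\alpha(y-x)]\bigr)\quad\text{as $y\to x$.}\]
In this case $F$ is continuous and is an indefinite \MC{\beta} integral of $f$
for all $\beta>\alpha$.
\end{lem}

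\begin{proof}
Given a control function, add $\lambda$ to its Lebesgue-Stieltjes measure.
Given a control measure $\mu$, take $\varphi_\mu$. The last assertion holds
because $\mu[x,x+\alpha(y-x)]$ stays bounded as $y\to x$ and increases with $\alpha$.
\end{proof}

\begin{prp}\label{unique}
Two indefinite \MC{\alpha} integrals of $f$ on $I$ differ by a constant. This
remains true if they correspond to different values of $\alpha$.
\end{prp}

\begin{proof}
By Lemma~\ref{measure} we may use a common $\alpha>1$. Let $H$ be the difference
of the two integrals and $\varphi$ the sum of their control functions and the
identity. Then $H(x+h)-H(x)=o(\varphi(x+\alpha h)-\varphi(x))$ at each $x\in I$.

Fix $x$ and put $q(h):=(\varphi(x+h)-\varphi(x))/h\ge1$. There are arbitrarily
small $h>0$ with $q(\alpha h)\le2q(h)$, since otherwise $q(\alpha^{-n}h)\to0$
for some $h$. Hence, for each $\eps>0$, there are arbitrarily small $h>0$ with
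\begin{equation}\label{step}
|H(x+h)-H(x)|\le\eps(\varphi(x+h)-\varphi(x)).
\end{equation}
Now let $a<b$ be in $I$. The set of $x\in[a,b]$ with
$|H(x)-H(a)|\le\eps(\varphi(x)-\varphi(a))$ contains its supremum, because $H$ is
continuous and $\varphi$ is increasing. By \eqref{step} the supremum is $b$.
Letting $\eps\to0$ gives $H(b)=H(a)$.
\end{proof}

\section{Comparison with the Lebesgue, Denjoy-Perron and Denjoy-Khintchine integrals}

We first fix the definitions of the two classical non-absolute integrals.
For the Denjoy-Perron integral we use the one by major and minor functions.

\begin{dfn}
Let $F,f$ be real functions on an open interval $I$.
\begin{itemize}
\item
$F$ is an \emph{indefinite Denjoy-Perron integral} of $f$ if on each compact
interval $J\subset I$ it is a uniform limit of major functions and also of minor
functions. Here $U:J\to\R$ is \emph{major} if its lower derivative is
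everywhere at least $f$, and $V:J\to\R$ is \emph{minor} if its upper derivative
is everywhere at most $f$.
\item
$F$ is an \emph{indefinite Denjoy-Khintchine integral} of $f$ if it is
continuous, has approximate derivative $f$ almost everywhere, and $I$ is a
countable union of sets on which $F$ is absolutely continuous. Absolute
continuity on $E$ means that $\sum_i|F(b_i)-F(a_i)|$ tends to zero with
$\sum_i(b_i-a_i)$, uniformly over families of disjoint intervals $(a_i,b_i)$
with end-points in $E$.
\end{itemize}
\end{dfn}

\begin{fct}[{\cite[Chapter VI, \S6 and Chapter VIII, \S1]{Saks}}]\label{facts}
Both indefinite integrals are unique up to a constant on each interval, and
both extend the Lebesgue integral. If $F$ is an indefinite Denjoy-Perron
integral, $U$ is major and $V$ is minor, then $U-F$ and $F-V$ are increasing.
\end{fct}

\subsection{\MC{\alpha} and Denjoy-Perron integrals for $1\le\alpha\le2$}

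\begin{prp}[Bendov\'a and Mal\'y]\label{easy}
An indefinite Denjoy-Perron integral $F$ of $f$ is an indefinite \MC{1} integral of $f$.
\end{prp}

\begin{proof}
Exhaust $I$ by compact intervals $J_1\subset J_2\subset\cdots$. On $J_n$ choose a
major function $U_n$ and a minor function $V_n$ within $2^{-n}$ of $F$. Extend
the increasing function $W_n:=U_n-V_n$ to $I$ by its values at the ends of
$J_n$, and put $\varphi(x):=x+\sum_n nW_n(x)$.
Write $\Delta g:=(g(y)-g(x))/(y-x)$. If $x$ is interior to $J_n$ and $y$ is close
to $x$, then
\[\Delta V_n\le\Delta F\le\Delta U_n\quad\text{and}\quad
\Delta V_n-1/n\le f(x)\le\Delta U_n+1/n.\]
So $|\Delta F-f(x)|\le\Delta W_n+1/n\le\Delta\varphi/n$. As $n$ may be taken
arbitrarily large, $\varphi$ is a $1$-control function.
\end{proof}

For the converse we split $I$ into countably many compact sets on which the
control is uniform. Between two points of such a set the dilation by $2$ costs
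only a constant factor. To stop inside a gap we pay with the measure of that
gap, which we place as an atom at each of its ends.

\begin{thm}\label{DP}
Let $1\le\alpha\le2$. Then $F$ is an indefinite \MC{\alpha} integral of $f$ on $I$
if and only if it is an indefinite Denjoy-Perron integral of $f$ on $I$.
\end{thm}

\begin{proof}
By Lemma~\ref{measure} and Proposition~\ref{easy}, we need only approximate $F$
by major and minor functions when there is a $2$-control measure $\mu$.
Fix $\eps>0$.

For a rational $r$ and a compact interval $J\subset I$ with rational
end-points, put $G_r(x):=F(x)-rx$ and
\[E(r,J):=\bigl\{x\in J:\ |G_r(\tfrac{x+z}2)-G_r(x)|\le\eps\mu[x,z]
\text{ for all }z\in J\bigr\}.\]
This set is compact, since $G_r$ is continuous and $\mu[x,z]$ is upper
semicontinuous. If $|f(x)-r|<\eps$, then for $z$ near $x$,
\[|G_r(\tfrac{x+z}2)-G_r(x)|\le|R(x,\tfrac{x+z}2)|+\tfrac\eps2|z-x|\le\eps\mu[x,z].\]
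Hence every $x\in I$ belongs to some $E(r,J)$ with $|f(x)-r|<\eps$. Moreover,
\begin{equation}\label{between}
|G_r(y)-G_r(x)|\le3\eps\mu[x,z]\quad\text{if $x,z\in E(r,J)$ and $y\in[x,z]$.}
\end{equation}
Indeed, $G_r$ is within $\eps\mu[x,z]$ of $G_r(x)$ on the half of $[x,z]$ next to
$x$, it is within the same distance of $G_r(z)$ on the other half, and the halves
share a point.

Enumerate the pairs $(r,J)$ with $E(r,J)\ne\emptyset$ as $(r_n,J_n)$, $n\ge1$,
and put $E_n:=E(r_n,J_n)$. The sum of $\mu[u,v]$ over the gaps $(u,v)$ of $E_n$ is
at most $2\mu(J_n)<\infty$. Discard finitely many gaps so that the sum over
those retained is less than $2^{-n}$, and let
\[\nu_n:=\sum_{(u,v)\text{ retained}}\mu[u,v]\,(\delta_u+\delta_v),\]
where $\delta_u$ is the unit mass at $u$. Let $D$ be the countable set of all
finite end-points of components of the sets $\R\setminus E_n$, and let $\nu_0$
be a probability measure on $D$ with an atom at each of its points. The measure
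$\nu:=\mu+\sum_{n\ge0}\nu_n$ exceeds $\mu$ by a total mass of at most $3$.
We claim that for every $x\in I$,
\begin{equation}\label{claim}
|R(x,y)|\le4\eps\nu[x,y]\quad\text{for all $y$ near $x$.}
\end{equation}

For $x\in D$ this is clear, as $R(x,y)\to0$ and $\nu\{x\}>0$. For $x\notin D$
choose $n$ with $x\in E_n$ and $|f(x)-r_n|<\eps$. The point $x$ has positive
distance from each component of $\R\setminus E_n$, so every $y$ near $x$ lies in
$E_n$ or in a retained gap. In the first case put $z:=y$. In the second let $z$
be the end of that gap farther from $x$; the nearer end $u$ lies in $[x,y]$ and
$\nu_n\{u\}\ge\mu[u,z]$. In both cases
$\mu[x,z]\le\mu[x,y]+\nu_n[x,y]\le\nu[x,y]$, and \eqref{between} gives
\[|R(x,y)|\le3\eps\mu[x,z]+\eps|y-x|\le4\eps\nu[x,y].\]

Finally, given $[a,b]\subset I$, normalize $\varphi_\nu(a)=0$. By \eqref{phimu}
and \eqref{claim}, $F+4\eps\varphi_\nu$ is major and $F-4\eps\varphi_\nu$ is
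minor. On $[a,b]$ they differ from $F$ by at most $8\eps(\mu[a,b]+3)$, which
tends to zero with $\eps$.
\end{proof}

\subsection{The construction behind the examples}\label{constr}

All the integrals considered are preserved by increasing affine substitutions,
so from now on we assume that $I\supset[0,1]$.

Call $[0,1]$ the \emph{block} of level $1$. From each block of level $k$, of
length $\ell_k$ say, remove the concentric open interval of length
$g_k:=k\ell_k/(k+2)$. The removed interval is a \emph{gap of level $k$}, and the
two closed intervals that remain are blocks of level $k+1$. What matters is that
$g_k/\ell_k\to1$. Let $C_k$ be the union of the $2^{k-1}$ blocks of level $k$.
Then $C:=\bigcap_kC_k$ is a Lebesgue null Cantor set, and its gaps have
disjoint closures. Let $\kappa$ be the probability measure on $C$ that gives
mass $2^{-k}$ to each block of level $k+1$. By Baire's theorem, if countably
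many closed sets cover $C$, one of them contains $C\cap P$ for some block $P$.

Give each gap of level $k$ the \emph{weight} $w_k:=2^{-k}/k$, and note that
$\sum_{j>k}w_j<w_k$. A block of level $p$ contains $2^{k-p}$ gaps of each level
$k\ge p$, so
\begin{equation}\label{diverge}
\text{the weights of the gaps in any block have infinite sum.}
\end{equation}

The first lemma is used to disprove integrability and the second to prove it.

\begin{lem}\label{no}
Let $\alpha>0$, let $F,f:\R\to\R$, and let $f=0$ on $C$. Suppose that
\[|F(a+g_k/\alpha)-F(a)|\ge w_k\]
for all gaps $(a,b)$ of all sufficiently large levels $k$. Then $F$ is not an
indefinite \MC{\alpha} integral of $f$ on $I$.
\end{lem}

\begin{proof}
Suppose $\mu$ is an $\alpha$-control measure. The sets
\[\{x\in C:\ |F(x+h)-F(x)|\le\mu[x,x+\alpha h]\text{ for }0<h<1/n\},\]
defined for large $n$, cover $C$. They are closed by continuity of $F$ and
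upper semicontinuity of $\mu[x,z]$, so one of them contains $C\cap P$ for a
block~$P$. Taking $x=a$ and $h=g_k/\alpha$ gives $\mu[a,b]\ge w_k$ for all gaps
$(a,b)\subset P$ of large level $k$. By \eqref{diverge}, $\mu(P)=\infty$, which
is impossible.
\end{proof}

\begin{lem}\label{yes}
Let $\alpha\ge2$ and $t_k:=\frac{k}{k+1}\,g_k/\alpha$. Suppose that $F:\R\to\R$
\begin{enumerate}[label=\rm(\alph*)]
\item\label{yes.a} has oscillation at most $2w_k$ on each block of level $k$;
\item\label{yes.b} is continuously differentiable on the closure of each gap,
and constant on $(-\infty,0]$ and on $[1,\infty)$;
\item\label{yes.c} is constant on $[a,a+t_k]$ and on $[b-t_k,b]$ for each gap
$(a,b)$ of level $k$.
\end{enumerate}
Put $f:=F'$ off $C$ and $f:=0$ on $C$. Then $F$ is an indefinite \MC{\beta}
integral of $f$ on $\R$ for every $\beta>\alpha$.
\end{lem}

\begin{proof}
By \ref{yes.a} and \ref{yes.b}, the oscillation of $F$ at any point is at most
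$2w_k$ for every $k$, so $F$ is continuous. We show that $\lambda+\kappa$ is a
$\beta$-control measure. Off $C$ we have $R(x,y)=o(|y-x|)$, so it is enough to
prove that for $x\in C$,
\begin{equation}\label{goal}
F(y)-F(x)=o\bigl(\kappa[x,x+\beta(y-x)]\bigr)\quad\text{as $y\to x$.}
\end{equation}
Moving $y$ towards $x$ shrinks the interval on the right. We may therefore
consider only those $y\ne x$ for which $F$ takes the value $F(y)$ nowhere else in
$[x,y]$. Such a $y$ lies in $[0,1]$. Let $P$ be the smallest block containing
$x$ and $y$, let $k$ be its level, and let $K,K'\subset P$ be the two blocks of
level $k+1$, with $x\in K$. Then $y\notin K$, and by \ref{yes.c} and the choice
of $y$ it is not in the flat piece adjoining $K$ either. So $|y-x|>t_k$, and in
particular $k\to\infty$ as $y\to x$.

Since $\beta t_k/\ell_k\to\beta/\alpha>1$, for $y$ near $x$ we have
$\beta|y-x|>\ell_k$. As $y$ and $K'$ are on the same side of $x$, the interval
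$[x,x+\beta(y-x)]$ then contains $K'$. But \ref{yes.a} gives
$|F(y)-F(x)|\le2w_k=\frac2k\kappa(K')$, and \eqref{goal} follows.
\end{proof}

We now define the examples. For $x\in C$ let the digit $\omega_k(x)$ be $0$ or
$1$ according as $x$ lies to the left or to the right of the middle of its block
of level $k$. For $s=\pm1$ and $\alpha\ge2$ put
\[F_{s,\alpha}(x):=\sum_{k=1}^\infty s^kw_k\,\omega_k(x)\qquad(x\in C).\]
Extend this function so that it is constant on $(-\infty,0]$ and on
$[1,\infty)$, and so that on the closure of each gap $(a,b)$ of level $k$ it is
monotone, continuously differentiable, and constant on $[a,a+t_k]$ and on
$[a+g_k/\alpha,b]$.

Lemma~\ref{yes} applies to $F_{s,\alpha}$. Condition \ref{yes.a} holds because
the points of $C$ in a block of level $k$ share their first $k-1$ digits and the
extension is monotone on gaps. Condition \ref{yes.b} is part of the definition,
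and \ref{yes.c} holds because $\alpha\ge2$ implies $a+g_k/\alpha<b-t_k$.
Denote the resulting $f$ by $f_{s,\alpha}$. By Proposition~\ref{unique}, if
$f_{s,\alpha}$ is \MC{\gamma} integrable on $I$ for some $\gamma>0$, then
$F_{s,\alpha}$ is an indefinite \MC{\gamma} integral of it. So to disprove its
integrability it suffices to check the hypothesis of Lemma~\ref{no}.

\subsection{\MC{\alpha} and Lebesgue integrals for $\alpha<1$}

\begin{thm}\label{Leb}
The function $f:=f_{1,2}$ is non-negative and Lebesgue integrable on $\R$, and it
is \MC{\alpha} integrable on $I$ for no $\alpha\in(0,1)$.
\end{thm}

\begin{proof}
Since $w_k>\sum_{j>k}w_j$, the bounded function $F:=F_{1,2}$ is increasing on
$C$, and hence on $\R$. Its increments over the blocks of level $k$ add up to at
most $2^{k-1}\cdot2w_k=1/k$, so for $x<y$,
\[0\le F(y)-F(x)-\int_{[x,y]\setminus C_k}f\le\frac1k.\]
By monotone convergence $F(y)-F(x)=\int_x^yf$, which proves the first assertion.

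Let $0<\alpha<1$, let $(a,b)$ be a gap of level $k$, and let $c$ be the right
end-point of the block from which it was removed. The digits of $a$ and $c$
differ only in the $k$th place. For large $k$ we have $g_k/\alpha\ge\ell_k$, and so
\begin{equation}\label{over}
F(a+g_k/\alpha)-F(a)\ge F(c)-F(a)=w_k.
\end{equation}
Now apply Lemma~\ref{no}.
\end{proof}

\subsection{\MC{\alpha} and Denjoy-Khintchine integrals for $\alpha\ge2$}

The next result gives Theorem~\ref{main}\ref{main.3}, and its case $\alpha=2$
gives Theorem~\ref{main}\ref{main.4}.

\begin{thm}\label{DK}
Let $\alpha\ge2$. The function $f:=f_{-1,\alpha}$ is \MC{\beta} integrable on $\R$
for every $\beta>\alpha$, but on $I$ it is neither \MC{\alpha} integrable nor
Denjoy-Khintchine integrable.
\end{thm}

\begin{proof}
The first assertion is Lemma~\ref{yes}. Write $F:=F_{-1,\alpha}$ and let $(a,b)$
be a gap of level $k$. The digits of $a$ and $b$ agree before the $k$th place,
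and from there on they are $0,1,1,\dots$ and $1,0,0,\dots$ respectively. Hence
\[|F(b)-F(a)|=w_k+(w_{k+1}-w_{k+2})+(w_{k+3}-w_{k+4})+\dots\ge w_k.\]
Since $F(a+g_k/\alpha)=F(b)$, Lemma~\ref{no} shows that $f$ is not \MC{\alpha} integrable.

Suppose $H$ is an indefinite Denjoy-Khintchine integral of $f$. Being
continuous, $H$ is absolutely continuous on the closure of any subset of $C$ on
which it is absolutely continuous. By Baire's theorem it is therefore absolutely
continuous on $C\cap P$ for some block $P$. The gaps $(a,b)\subset P$ have finite
total length, so the sum of $|H(b)-H(a)|$ over them converges. On the other hand,
$H(b)-H(a)=\int_a^bf=F(b)-F(a)$ by Fact~\ref{facts}, so this sum diverges
by~\eqref{diverge}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Two refinements}

Ball and Preiss also show that their examples for \ref{main.1} and \ref{main.3}
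have the following additional properties. Both can be obtained from the same two lemmas.

\begin{obs}
Some Lebesgue integrable $f^*:\R\to[0,\infty)$ is not \MC{\alpha} integrable on
any open interval for any $\alpha\in(0,1)$.
\end{obs}

\begin{proof}
Let $T_1,T_2,\dots$ be the increasing affine maps taking $[0,1]$ onto intervals
with rational end-points, and put $F^*:=\sum_n2^{-n}F_{1,2}\circ T_n^{-1}$. This is
an indefinite Lebesgue integral of an integrable $f^*:\R\to[0,\infty)$, which we
may take to vanish on the null set $\bigcup_nT_n(C)$. Suppose $f^*$ is
\MC{\alpha} integrable on an open interval $J$, where $\alpha<1$. By
Fact~\ref{facts} and Propositions~\ref{easy} and~\ref{unique}, $F^*$ is its
indefinite \MC{\alpha} integral there. Choose $n$ with $T_n[0,1]\subset J$. On
$T_n^{-1}(J)$ the function $2^nF^*\circ T_n$ is then an indefinite \MC{\alpha}
integral of a function vanishing on $C$. Its increments are at least those of
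$F_{1,2}$, so \eqref{over} and Lemma~\ref{no} give a contradiction.
\end{proof}

\begin{obs}
The function in Theorem~\ref{main}\ref{main.3} can also be chosen
Denjoy-Khintchine integrable, with the same indefinite integral as in the
\MC{\beta} sense.
\end{obs}

\begin{proof}
Let $F=0$ outside the gaps of $C$. On a gap $(a,b)$ of level $k$ let $F$ be a
smooth bump with values in $[0,w_k]$ that vanishes outside $(a+t_k,b-t_k)$ and
equals $w_k$ at $a+g_k/\alpha$. Lemmas~\ref{yes} and~\ref{no} and
Proposition~\ref{unique} show that the associated $f$ has the properties in
Theorem~\ref{main}\ref{main.3}. The continuous function $F$ is absolutely
continuous on each gap and on the complement of their union, and $F'=f$ almost
everywhere. So it is an indefinite Denjoy-Khintchine integral of~$f$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BP}
T.~Ball and D.~Preiss, Monotonically controlled integrals, in
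\emph{Mathematics Almost Everywhere: In Memory of Solomon Marcus},
World Scientific, 2018, 69--92; arXiv:1709.04345.

\bibitem{BM}
H.~Bendov\'a and J.~Mal\'y, An elementary way to introduce a Perron-like integral,
\emph{Ann. Acad. Sci. Fenn. Math.} \textbf{36} (2011), 153--164.

\bibitem{K}
K.~Kuncov\'a, $BV$-packing integral in $\R^n$, arXiv:1903.04908 (2019).

\bibitem{KM}
K.~Kuncov\'a and J.~Mal\'y, Non-absolutely convergent integrals in metric spaces,
\emph{J. Math. Anal. Appl.} \textbf{401} (2013), 578--600.

\bibitem{MK}
J.~Mal\'y and K.~Kuncov\'a, On a generalization of Henstock-Kurzweil integrals,
\emph{Math. Bohem.} \textbf{144} (2019), 393--422.

\bibitem{Saks}
S.~Saks, \emph{Theory of the Integral}, second edition,
Monografie Matematyczne~7, Warsaw, 1937.

\end{thebibliography}

\end{document}
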